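\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\bulk}{p^{\mathrm{bulk}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Wave shapes in Kingman's model]
{Classification of condensation waves in Kingman's model of selection and mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all scaling limits of the emerging condensate in Kingman's model, for arbitrary mutant and
initial fitness distributions. The limit is either a gamma or a normal distribution, and we give a
necessary and sufficient condition for each case. Dereich and M\"orters obtained the gamma shape for
power law tails and conjectured it to be universal. Our result shows that a second shape has to be
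admitted. We also prove that there is no third one, even when the mutation mechanism is arbitrary
subject to an optimal domination condition.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Kingman's model~\cite{K78} follows the fitness distribution of an infinite population in which individuals
reproduce in proportion to their fitness, and mutants receive a fresh fitness that is independent of their
ancestry. If mutation is rare enough, a positive fraction of the population travels towards the maximal fitness
and forms an atom there in the limit. Dereich and M\"orters~\cite{DM13} showed that this travelling part, the
\emph{wave}, looks like a gamma distribution if the mutant fitness has a power law tail which dominates the
tail of the initial fitness. They conjectured that the gamma shape is common to a wide class of models with
selection and mutation on a bounded state space. In this paper we remove both assumptions, decide exactly when the
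wave has a limiting shape, and identify that shape. Examples and further comparisons with earlier
work follow the proofs, in a final discussion section.
\medskip

The model is specified by a mutation probability $0<\beta<1$ and two probability measures on $[0,1]$, the mutant
fitness distribution $q$ and the initial fitness distribution $p_0\neq\delta_0$. The later generations are given by
$$p_{n+1}(dx)=(1-\beta)\,w_n^{-1}x\,p_n(dx)+\beta\,q(dx),\qquad w_n=\int x\,p_n(dx).$$
Only ratios of fitnesses matter, so we choose the unit such that $1$ is in the support of $p_0+q$.
Kingman proved (see also \cite[Theorem~1]{Y20}) that, if
\begin{equation}\label{gam}
\gamma:=1-\beta\int\frac{q(dx)}{1-x}>0,
\end{equation}
then $p_n$ converges weakly to $\bulk+\gamma\,\delta_1$, where $\bulk(dx)=\beta\,q(dx)/(1-x)$. If \eqref{gam} fails, $p_n$ converges
in total variation and no wave forms. Write $m_n=\int x^n\,p_0(dx)$ and $\mu_n=\int x^n\,q(dx)$. The theorem
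of~\cite{DM13} says that \eqref{gam}, together with $m_n=o(\mu_n)$ and $q(1-h,1)\sim h^\alpha$ for some $\alpha>1$, implies
\begin{equation}\label{gammawave}
\lim_{n\to\infty}p_n\big[1-\tfrac zn,1\big]=\frac{\gamma}{\Gamma(\alpha)}\int_0^z u^{\alpha-1}e^{-u}\,du
\qquad\mbox{for all } z>0.
\end{equation}
The closest later result we know is due to Betz, Dereich and M\"orters~\cite{BDM18}. They obtain the gamma shape for a
class of equations in continuous time, which includes a version of Kingman's model. The initial condition is allowed to
dominate, but it and the mutation term must have densities that behave like powers at the condensation point.
\medskip

We do not want to prescribe the position, the width or the form of the wave, and use the following definition.
Let $(p_n)$ be finite measures on $[0,1]$ such that
\begin{equation}\label{mass}
\lim_{\eps\downarrow0}\,\limsup_{n\to\infty}\,p_n[1-\eps,1]=\gamma\in(0,\infty),
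\end{equation}
as is the case in Kingman's model under~\eqref{gam}. A probability measure $G$ on $\R$, other than a point mass, is a
\emph{wave shape} of $(p_n)$ if there are null sequences $a_n>0$ and $b_n\in\R$ such that the image of $p_n$ under
$x\mapsto(1-x-b_n)/a_n$ converges vaguely to~$\gamma G$. By the convergence of types theorem $G$ is unique up to
an increasing affine map, and we identify shapes that differ by such a map.
\medskip

It turns out that the wave is governed by one explicit measure,
\begin{equation}\label{defnu}
\nu(dx):=p_0(dx)+\frac\beta\gamma\,M(x)\,q(dx),\qquad\mbox{where } M(x):=\sum_{k=1}^\infty m_kx^k .
\end{equation}
As $m_1x\le M(x)\le 1/(1-x)$, this measure is finite and has $1$ in its support. We put
$$\ell(t):=\int x^t\,\nu(dx),\qquad \kappa(t):=\log\ell(t),\qquad \ell_n:=\ell(n),\qquad \nu_n(dx):=\frac{x^n\,\nu(dx)}{\ell_n}.$$
Our main result has no hypothesis other than the presence of a condensate.

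\begin{theorem}\label{main}
Suppose that \eqref{gam} holds. Then $(p_n)$ has a wave shape if and only if one of the following two mutually
exclusive conditions is satisfied.
\begin{itemize}
\item[(R)] The function $h\mapsto\nu[1-h,1]$ is regularly varying at zero with an index $\alpha\in(0,\infty)$.
\item[(N)] We have $\kappa''>0$, and $\kappa'''(t)/\kappa''(t)^{3/2}\to0$ as $t\to\infty$.
\end{itemize}
Condition {\rm(R)} is equivalent to~\eqref{gammawave}. Condition {\rm(N)} is equivalent to the wave shape being normal, and
in this case, with $x_n=e^{\kappa'(n)}$ and $\sigma_n=\kappa''(n)^{1/2}$,
\begin{equation}\label{normalwave}
\lim_{n\to\infty}p_n[x_n-z\sigma_n,1]=\frac{\gamma}{\sqrt{2\pi}}\int_{-\infty}^z e^{-u^2/2}\,du\qquad\mbox{for all } z\in\R.
\end{equation}
If $m_n=o(\mu_n)$, all of this remains true with $q$ in place of $\nu$.
\end{theorem}

Under the assumption of~\cite{DM13} on $p_0$, the gamma wave therefore appears precisely if the tail of $q$ is regularly
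varying. The normal wave appears, for example, if $q$ has a density proportional to $e^{-1/(1-x)}$. It then travels at
distance $n^{-1/2}$ from the maximal fitness and has width of order $n^{-3/4}$, see Section~\ref{sec:disc}.
\medskip

Theorem~\ref{main} rests on two further results. The first describes the whole population in total variation norm $\|\cdot\|$.
It also applies in many cases where no wave shape exists. Let $Z_n:=(1-\beta)^{-n}w_0\cdots w_{n-1}$.

\begin{theorem}\label{tv}
Suppose that \eqref{gam} holds, and at least one of the conditions
$${\rm(D)}\quad \limsup_{t\to\infty}\frac{\ell(t)}{\ell(2t)}<\infty,\qquad\qquad
{\rm(S)}\quad \lim_{K\to\infty}\limsup_{n\to\infty}\sum_{k=K}^{n-K}\frac{\ell_k\,\ell_{n-k}}{\ell_n}=0.$$
Then $Z_n\sim\ell_n/\gamma$ and
\begin{equation}\label{tveq}
\lim_{n\to\infty}\big\|p_n-\bulk-\gamma\,\nu_n\big\|=0.
\end{equation}
In particular this is the case if $m_n=O(\mu_n)$ and $q$ has a H\"older continuous density on some interval $[1-\delta,1]$.
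\end{theorem}

We shall see that (R) implies (D) and that (N) implies (S). Hence \eqref{tveq} holds whenever there is a wave shape.
It does \emph{not} hold for every $q$, as we show in Section~\ref{sec:disc}, so the necessity part of Theorem~\ref{main}
needs a different idea. This is supplied by our last result, in which the mutation term may depend in any way
on time, on the parent, or on the state of the population.

\begin{theorem}\label{univ}
Let $Q$ be a finite measure on $[0,1]$ with $Q[1-h,1]=o(h)$ as $h\downarrow0$. Let $(p_n)$ be finite measures on $[0,1]$
satisfying \eqref{mass} and
\begin{equation}\label{class}
p_n(dx)=c_n\,x\,p_{n-1}(dx)+r_n(dx)
\end{equation}
for some numbers $c_n>0$ and measures $0\le r_n\le Q$. If $(p_n)$ has a wave shape, then it is a normal or a gamma distribution.
If it is a gamma distribution with shape parameter $\alpha$, then \eqref{gammawave} holds and $Z_n:=(c_1\cdots c_n)^{-1}$ is regularly
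varying with index~$-\alpha$.
\end{theorem}

Kingman's model is the case $r_n=Q=\beta q$, because $\beta q[1-h,1]\le h\,\bulk[1-h,1]=o(h)$, and the two definitions of $Z_n$ then agree.
Theorem~\ref{univ} becomes false if $o(h)$ is replaced by~$O(h)$.
\medskip

Without mutation, that is for $Q=0$, the measures $p_n$ form an exponential family. For such families the alternative between normal and gamma
limits, and the domains of attraction, are due to Balkema, Kl\"uppelberg and Resnick~\cite{BKR99, BKR03}; see also
Feigin and Yashchin~\cite{FY83} for asymptotic normality, and Smerlak and Youssef~\cite{SY17} for the
interpretation as pure selection. We take from~\cite{BKR99} the idea that a limit law must keep its type under exponential
tilting. What is new here is the control of the mutants, which arrive in every generation from a measure that has no regularity.

\section{Proof of Theorem~\ref{tv}}

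As in \cite{K78, DM13} we start by iterating the recursion, which gives
\begin{equation}\label{sol}
Z_n\,p_n(dx)=x^n\,p_0(dx)+\beta\sum_{k=1}^nZ_k\,x^{n-k}\,q(dx).
\end{equation}
Comparing total masses leads to the renewal equation
\begin{equation}\label{ren}
Z_n=m_n+\beta\sum_{k=1}^nZ_k\,\mu_{n-k},\qquad\mbox{where }\ \beta\sum_{r=0}^\infty\mu_r=1-\gamma.
\end{equation}
By induction $Z_n\le1/\gamma$, and for $0\le x<1$ we get
\begin{equation}\label{gf}
F(x):=\beta\sum_{k=1}^\infty Z_kx^k=\frac{\beta M(x)}{1-\beta\sum_{r\ge0}\mu_rx^r}.
\end{equation}
The denominator decreases to $\gamma$ as $x\uparrow1$, and $\nu_n\to\delta_1$ weakly. Hence $\nu^*:=p_0+F\,q$ satisfies
\begin{equation}\label{nustar}
\nu^*\le\nu\qquad\mbox{and}\qquad\|x^n\nu-x^n\nu^*\|=o(\ell_n).
\end{equation}
We also note that $\ell_{n+1}/\ell_n\to1$, that $m_n\le\ell_n$, and that $\mu_n=O(\ell_n)$ because $M(x)\ge m_1x$.
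Here and below $C$ is a constant that may change from line to line.
\medskip

Split \eqref{sol} into an early and a young part, $Z_np_n=E_n+Y_n$, where
$$E_n:=x^np_0+\beta\sum_{1\le k\le n/3}Z_k\,x^{n-k}q,\qquad Y_n:=\beta\sum_{0\le r<2n/3}Z_{n-r}\,x^rq.$$
Under either of the conditions (D) and (S) we have
\begin{equation}\label{young}
\lim_{n\to\infty}\sum_{r=0}^\infty\mu_r\,\Big|\mathbf 1_{\{r<2n/3\}}\frac{\ell_{n-r}}{\ell_n}-1\Big|=0.
\end{equation}
Indeed, each term tends to zero. Under (D) the terms are bounded by $C\mu_r$, and under (S) the sum over $r\ge K$ is
controlled using $\mu_r\le C\ell_r$. The next lemma extends \cite[Lemma~2]{DM13}. Condition (S) is the subexponentiality condition of
Chover, Ney and Wainger~\cite{CNW73}, and in that case the argument is of a classical type.

\begin{lemma}\label{renewal}
Under {\rm(D)} or {\rm(S)} we have $\|E_n-x^n\nu\|=o(\ell_n)$ and $Z_n\sim\ell_n/\gamma$.
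\end{lemma}

\begin{proof}
We first show that $D_n:=\max_{k\le n}Z_k/\ell_k$ is bounded. By \eqref{young} we have $\|Y_n\|\le(1-\gamma+o(1))D_n\ell_n$.
Under (D), the inequality $x^{n-k}\le x^{n/3}x^k$ for $k\le n/3$ gives $\|E_n\|\le\int x^{n/3}\,d\nu^*\le\ell(n/3)\le C\ell_n$.
Under (S), we fix a large $K$ and treat $k<K$ and $k\ge K$ separately to get $\|E_n\|\le C\ell_n+\frac\gamma3D_n\ell_n$ for large $n$. In both
cases $Z_n/\ell_n\le C+(1-\frac\gamma2)D_n$ for large $n$. So $D_n>D_{n-1}$ implies $D_n\le2C/\gamma$, and $(D_n)$ is bounded.
\smallskip

Next, let $J\le n/3$ be an integer. For $k\le J$ we have $0\le x^{n-k}-x^{n+k}\le x^k(x^{n-2J}-x^n)$. Together with $Fq\le\nu$ and
$Z_k\le C\ell_k$ this yields
\begin{equation}\label{three}
\|E_n-x^n\nu^*\|\le(\ell_{n-2J}-\ell_n)+C\sum_{J<k\le n/3}\ell_k\,\mu_{n-k}+C\sum_{k>J}\ell_k\,\mu_{n+k}.
\end{equation}
Under (S), which implies $\sum_k\ell_k<\infty$ as $\ell$ is nonincreasing, we keep $J$ fixed. After division by $\ell_n$
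all three terms vanish as first $n\to\infty$ and then $J\to\infty$. Under (D) we take $J=\lfloor\eps n\rfloor$ with $0<\eps<1/3$. By convexity of
$\ell$ the first term is at most $3\eps\,\ell(n/3)\le C\eps\,\ell_n$. The other two are at most $C\ell_J\sum_{r\ge2n/3}\mu_r=o(\ell_n)$.
In view of \eqref{nustar} the first claim follows in both cases.
\smallskip

We now know that
$$\frac{Z_n}{\ell_n}=1+o(1)+\beta\sum_{0\le r<2n/3}\mu_r\,\frac{\ell_{n-r}}{\ell_n}\,\frac{Z_{n-r}}{\ell_{n-r}}.$$
By \eqref{young}, the upper and lower limits $\overline z,\underline z$ of the bounded sequence $Z_n/\ell_n$ satisfy
$\overline z\le1+(1-\gamma)\overline z$ and $\underline z\ge1+(1-\gamma)\underline z$. Hence both equal $1/\gamma$.
\end{proof}

The lemma gives $\|E_n/Z_n-\gamma\nu_n\|\to0$. It also shows that $Z_{n-r}/Z_n\sim\ell_{n-r}/\ell_n$ uniformly in $r<2n/3$. As
$\bulk=\beta\sum_{r\ge0}x^rq$, we obtain $\|Y_n/Z_n-\bulk\|\to0$ from~\eqref{young}. This proves~\eqref{tveq}.
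\medskip

It remains to check (S) when $m_n=O(\mu_n)$ and $q$ has a H\"older continuous density near~$1$. In this case $M$ is bounded, so
$\ell_n\asymp\mu_n$, and the density vanishes at $1$ by~\eqref{gam}. Multiply it by a Lipschitz cutoff which equals one near $1$, and extend
by zero. This gives a H\"older continuous function $f\ge0$ on $\R$, supported in $[0,1]$, with $\tilde\mu_n:=\int x^nf(x)\,dx\sim\mu_n$.
It suffices to prove (S) for $(\tilde\mu_n)$ in place of $(\ell_n)$. The integral
$$H(x):=\int_0^1\frac{f(x-u)-f(x+u)}u\,du$$
converges uniformly in $x\in[0,1]$, so $H$ is continuous, and $H(1)=\sum_{k\ge0}\tilde\mu_k$. Removing a strip around the diagonal, using
symmetry, and letting the width of the strip go to zero, we get
$$\sum_{k=0}^n\tilde\mu_k\tilde\mu_{n-k}=\iint\frac{x^{n+1}-v^{n+1}}{x-v}f(x)f(v)\,dx\,dv=2\int x^{n+1}H(x)f(x)\,dx\sim2H(1)\,\tilde\mu_n.$$
The terms with $k<K$ or $k>n-K$ contribute $(2+o(1))\,\tilde\mu_n\sum_{k<K}\tilde\mu_k$. Subtracting them gives~(S), and the proof of
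Theorem~\ref{tv} is complete.

\section{Proof of Theorem~\ref{univ}}\label{sec:univ}

Selection needs about $1/a_n$ generations to change a wave of width $a_n$. We show that the wave has to pass through places where,
during this time, it receives a negligible mass of mutants. There it evolves by exponential tilting, and this determines its shape.
\medskip

We use the variable $y=-\log x\in[0,\infty]$ and keep the same symbols for the image measures, so that $Q[0,h]=o(h)$. Replace $b_n$ by
$-\log(1-b_n)$, and write $\lambda^{[n]}$ for the image under $y\mapsto z=(y-b_n)/a_n$ of a measure $\lambda$ restricted to $[0,\infty)$.
The old and new rescaled variables are related by increasing maps which tend to the identity locally uniformly. Hence $G$ is a wave shape
if and only if $p_n^{[n]}\to\gamma G$ vaguely. We assume this for the rest of the section.
\medskip

For $\phi=(A,B)\in(0,\infty)\times\R$ let $G_\phi$ be the image of $G$ under $z\mapsto Az+B$, and let $\iota=(1,0)$. Since $G$ is not a point mass,
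$G_\phi$ determines $\phi$. For $n\le k\le m$ put
$$\phi_{n,m}:=\Big(\frac{a_m}{a_n},\frac{b_m-b_n}{a_n}\Big),\qquad\theta^n_{k,m}:=\frac{Z_k}{Z_m}\,e^{-(m-k)b_n}.$$
If $m\ge n\to\infty$ and $\phi_{n,m}\to\phi$, then $p_m^{[n]}\to\gamma G_\phi$ vaguely. Iterating \eqref{class} gives
\begin{equation}\label{duhamel}
p_m^{[n]}=\theta^n_{n,m}\,e^{-(m-n)a_nz}\,p_n^{[n]}+R_{n,m},\qquad R_{n,m}:=\sum_{k=n+1}^m\theta^n_{k,m}\,e^{-(m-k)a_nz}\,r_k^{[n]}.
\end{equation}
Let $T(n)$ be the first $m>n$ for which $\phi_{n,m}$ is outside $U:=(\frac12,2)\times(-1,1)$. It is finite because $a_m\to0$.

\begin{lemma}\label{slow}
We have $\phi_{n,n+1}\to\iota$. Consequently $(\phi_{n,T(n)})$ is bounded and its limit points lie on $\partial U$. Moreover, for every $t<\infty$
there is $C$ such that $\theta^n_{k,m}\le C$ for all large $n$ and $n\le k\le m\le\min\{T(n),n+t/a_n\}$.
\end{lemma}

\begin{proof}
Let $\eps_n=(a_n+a_{n+1}+|b_n|+|b_{n+1}|)^{1/2}$, and let $\lambda_n$ and $\tilde\lambda_n$ be the restrictions of $p_n$ and $p_{n+1}$ to $[0,\eps_n]$.
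Both $\lambda_n^{[n]}$ and $\tilde\lambda_n^{[n+1]}$ converge vaguely to $\gamma G$. By \eqref{mass} their masses tend to $\gamma$, so they converge weakly.
As $\|\tilde\lambda_n-c_{n+1}e^{-y}\lambda_n\|\le Q[0,\eps_n]\to0$, we get $c_{n+1}\to1$ and then $\|\tilde\lambda_n-\lambda_n\|\to0$. The convergence of
types theorem yields $\phi_{n,n+1}\to\iota$. The second claim follows because $\phi_{n,T(n)-1}\in U$.

For large $n$, all $\phi_{n,k}$ with $n\le k\le T(n)$ thus lie in a fixed compact subset of $(0,\infty)\times\R$. Hence there is $L$ with
$p_k^{[n]}[-L,L]\ge\gamma/2$ for all these $n$ and $k$, while $p_m^{[n]}[-L,L]\le2\gamma$ by~\eqref{mass}. Since
$p_m^{[n]}\ge\theta^n_{k,m}e^{-(m-k)a_nz}p_k^{[n]}$, we obtain $\theta^n_{k,m}\le4e^{tL}$.
\end{proof}

Call an infinite set $\cN\subset\N$ \emph{quiet} if, for every $L$, we have $Q^{[n]}[-L,L]=o(a_n)$ as $n\to\infty$ in~$\cN$.
Let $\Lambda(t):=\log\int e^{-tz}\,G(dz)$.

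\begin{lemma}\label{tilt}
Let $\cN$ be quiet. There is $t_0>0$ such that, for each $t\in[0,t_0]$, we have $\Lambda(t)<\infty$ and
$e^{-tz-\Lambda(t)}G(dz)=G_{\phi(t)}(dz)$ for a unique $\phi(t)=(A(t),B(t))$. If $n\to\infty$ in $\cN$, $m\ge n$ and $(m-n)a_n\to t\in[0,t_0]$, then
$$\phi_{n,m}\to\phi(t)\qquad\mbox{and}\qquad\theta^n_{n,m}\to e^{-\Lambda(t)}.$$
\end{lemma}

\begin{proof}
Let $n\to\infty$ along any sequence in $\cN$, and let $n\le m\le T(n)$ with $(m-n)a_n\to t<\infty$. By Lemma~\ref{slow} the pairs $(\phi_{n,m},\theta^n_{n,m})$ are
bounded, and for every $L$
\begin{equation}\label{influx}
R_{n,m}[-L,L]=O\big((m-n)\,Q^{[n]}[-L,L]\big).
\end{equation}
This tends to zero as $\cN$ is quiet. By \eqref{duhamel}, every limit point $(\phi,\theta)$ satisfies $G_\phi=\theta e^{-tz}G$. Hence $\Lambda(t)<\infty$,
$\theta=e^{-\Lambda(t)}$, and $\phi$ is determined by~$t$. For $t=0$ we get $\phi=\iota\notin\partial U$. Applying this with $m=T(n)$ shows that
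$\liminf_{n\in\cN}(T(n)-n)a_n>0$. Any positive $t_0$ below this lower limit has the required properties.
\end{proof}

The next lemma provides quiet sets, and it lets us choose them such that the wave never moves backwards afterwards.

\begin{lemma}\label{exist}
Let $d\in\R$ be such that $s_n:=b_n+da_n$ is positive for infinitely many $n$. Then there is a quiet set $\cN$ such that $s_m\le s_n$ for all
$n\in\cN$ and $m\ge n$.
\end{lemma}

\begin{proof}
Fix $j\in\N$. Choose $\delta>0$ such that the restriction $Q_\delta$ of $Q$ to $[0,\delta]$ satisfies $Q_\delta[0,h]\le h/j$ for all $h>0$. Choose
$N\ge j$ such that $s:=s_N>0$ and $b_n+ja_n\le\delta$ for all $n\ge N$. We claim that there is $y\in(0,s]$ with
\begin{equation}\label{good}
Q_\delta[y-h,y+h]\le24h/j\qquad\mbox{for all } h>0.
\end{equation}
For $h\ge s$ this holds for every $y\in(0,s]$. For $h<s$ only the restriction $\lambda$ of $Q_\delta$ to $[0,2s]$ matters, and $\|\lambda\|\le2s/j$.
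By the Hardy--Littlewood maximal inequality, the set of $y$ with $\sup_{h>0}\lambda[y-h,y+h]/(2h)>u$ has Lebesgue measure at most $3\|\lambda\|/u$. For
$u=12/j$ this is at most $s/2$, which proves the claim.

As $s_n\to0$, there is a last index $n=n_j\ge N$ with $s_n\ge y$. Then $s_m\le s_n$ for $m\ge n$, and $0\le s_n-y\le s_n-s_{n+1}\le a_n$ for large~$j$,
by Lemma~\ref{slow}. Now \eqref{good} gives $Q^{[n]}[-L,L]\le24(L+|d|+1)a_n/j$ for $L\le j$. So $\cN=\{n_j\colon j\in\N\}$ is quiet.
\end{proof}

We can now prove Theorem~\ref{univ}. As $p_n$ lives on $\{y\ge0\}$, we have
\begin{equation}\label{support}
b_n+da_n>0\ \mbox{ for all large $n$,}\qquad\mbox{whenever } G(-\infty,d)>0.
\end{equation}
Hence a quiet set exists. By Lemma~\ref{tilt} the tilted laws $e^{-tz-\Lambda(t)}G$, $0<t<t_0$, are increasing affine images of $G$. They therefore all have
the same skewness $-\Lambda'''(t)/\Lambda''(t)^{3/2}$, which means that $(\Lambda'')^{-1/2}$ is affine on $(0,t_0)$. So on this interval $\Lambda$ is either quadratic, or the sum
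of an affine function and $-\alpha\log|t-t_*|$ for some $\alpha>0$ and $t_*\notin(0,t_0)$. A law is determined by its Laplace transform on an open interval.
After an affine change of the scaling, $G$ is thus the standard normal law, the law of $X$, or the law of $-X$, where $X$ has density
$z^{\alpha-1}e^{-z}/\Gamma(\alpha)$ on $(0,\infty)$.
\medskip

We apply the lemmas again, for the new scaling. If $b_n+da_n>0$ infinitely often, then Lemmas~\ref{tilt} and~\ref{exist} show that
\begin{equation}\label{drift}
B(t)+dA(t)\le d\qquad\mbox{for all small } t>0.
\end{equation}
If $G$ is the law of $-X$, then $\phi(t)=((1-t)^{-1},0)$, and \eqref{support} and \eqref{drift} contradict each other for $d=1$. So this case cannot occur.
\medskip

If $G$ is the law of $X$, then $\phi(t)=((1+t)^{-1},0)$ and \eqref{drift} fails for every $d<0$. Hence $\limsup b_n/a_n\le0$, while $\liminf b_n/a_n\ge0$
by~\eqref{support}. We may therefore take $b_n=0$, and then $\N$ itself is quiet. Lemma~\ref{tilt} gives
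$$\frac1{a_m}-\frac1{a_n}=m-n+o\Big(\frac1{a_n}\Big)\qquad\mbox{uniformly in } 0\le m-n\le\lceil t_0/a_n\rceil.$$
Summing along the sequence $n_{i+1}=n_i+\lceil t_0/a_{n_i}\rceil$ we find $1/a_{n_i}\sim n_i$, and then $1/a_n\sim n$. This proves~\eqref{gammawave}. Finally, Lemma~\ref{tilt}
shows that $Z_m/Z_n\to(1+t)^{-\alpha}$ whenever $m\ge n\to\infty$ and $m/n\to1+t\in[1,1+t_0]$. By iteration this extends to all $t\ge0$, so $(Z_n)$ is
regularly varying with index $-\alpha$, as claimed.

\section{Proof of Theorem~\ref{main}}

We keep the notation of Section~\ref{sec:univ}. A normal wave is far from the maximal fitness compared with its width, and so far we only know that it avoids
large inflows of mutants at \emph{some} times. The key step is that it does so at \emph{all} times if the mutation term is constant.

\begin{lemma}\label{allquiet}
In the setting of Theorem~\ref{univ} suppose that $r_n=Q$ for all $n$ and that $G$ is standard normal. Then $\N$ is quiet.
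\end{lemma}

\begin{proof}
The set $\cN:=\{n\colon Q^{[n]}[-1,1]\le a_n\}$ is infinite because a quiet set exists. It suffices to show that $\cN$ is quiet. Indeed, Lemma~\ref{slow} then gives
$Q^{[n+1]}[-1,1]\le Q^{[n]}[-2,2]=o(a_{n+1})$ along $\cN$, so that $\cN$ contains all large integers.
\smallskip

Let $n\to\infty$ in $\cN$ and $n\le m\le T(n)$ with $(m-n)a_n\to0$. The bound \eqref{influx}, which did not use quietness, gives $R_{n,m}[-1,1]\to0$. Any limit point $(\phi,\theta)$ of
$(\phi_{n,m},\theta^n_{n,m})$ therefore satisfies $G_\phi=\theta G$ on $(-1,1)$. For normal densities this forces $\phi=\iota$ and $\theta=1$. As before we infer that
$\liminf_{n\in\cN}(T(n)-n)a_n>0$, and hence that
\begin{equation}\label{equi}
\lim_{t\downarrow0}\,\limsup_{n\in\cN}\,\max_{0\le m-n\le t/a_n}\big(|\phi_{n,m}-\iota|+|\theta^n_{n,m}-1|\big)=0.
\end{equation}
Fix $t_0>0$ such that this maximum is at most $1/2$ for $t=t_0$ and all large $n\in\cN$. Let $0<t\le t_0$ and $m=n+\lfloor t/a_n\rfloor$. Then
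$\theta^n_{k,m}=\theta^n_{n,m}/\theta^n_{n,k}\in[\frac13,3]$ for $n\le k\le m$. Since $r_k=Q$, the measure $R_{n,m}$ lies between $\frac13$ and $3$ times
$$\Big(a_n\sum_{j=0}^{m-n-1}e^{-ja_nz}\Big)\,\frac{Q^{[n]}(dz)}{a_n}.$$
The bracket converges locally uniformly to $f_t(z):=\int_0^te^{-sz}\,ds>0$. As $R_{n,m}\le p_m^{[n]}$, the measures $Q^{[n]}/a_n$, $n\in\cN$, are bounded on compact sets.
If $\cN$ is not quiet, they have a vague limit point $\lambda\neq0$.
\smallskip

Pass to a subsequence realising $\lambda$ along which, for all rational $t\in(0,t_0]$, the pair $(\phi_{n,m},\theta^n_{n,m})$ converges to some $(\phi_t,\theta_t)$. Note that
$\theta_t\ge1/2$. Let $g$ and $g_t$ be the densities of $G$ and $G_{\phi_t}$, and put
$$h_t(z):=g_t(z)-\theta_t\,e^{-tz}g(z).$$
By \eqref{duhamel} we have $R_{n,m}\to\gamma h_t(z)\,dz$, and therefore $\frac13f_t\,\lambda\le\gamma h_t(z)\,dz\le3f_t\,\lambda$. Thus $h_t\ge0$, $h_t\not\equiv0$, and
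$h_t/f_t\le9\,h_s/f_s$ for all rational $s,t\in(0,t_0]$.

Write $h_t=(1-e^{P})\,g_t$ with a polynomial $P$. Then $P\le0$ and $P\not\equiv0$, so $P$ is a negative constant or tends to $-\infty$. In either case
$h_t(z)\asymp g_t(z)$ as $z\to+\infty$. As $f_t(z)\sim1/z$ for every $t$, we conclude that $g_t(z)\asymp g_s(z)$ as $z\to+\infty$. Two normal densities with this property are equal.
By \eqref{equi} we have $\phi_s\to\iota$ as $s\downarrow0$, so $g_t=g$. But then $h_t(z)=(1-\theta_te^{-tz})\,g(z)$ is negative for large negative~$z$, a contradiction.
\end{proof}

\begin{lemma}\label{decay}
Under the assumptions of Lemma~\ref{allquiet}, if $m\ge n\to\infty$ and $(m-n)a_n\to t<\infty$, then
\begin{equation}\label{gauss}
\phi_{n,m}\to(1,-t)\qquad\mbox{and}\qquad\log\frac{Z_m}{Z_n}+(m-n)b_n\to\frac{t^2}2.
\end{equation}
Moreover, for every $L\ge0$ there is $C$ such that
\begin{equation}\label{dom}
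Z_k\,e^{ky}\le Ck^{-2}\qquad\mbox{whenever } 1\le k\le n\mbox{ and } y\le b_n+La_n.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le t_0$, \eqref{gauss} is Lemma~\ref{tilt} with $\cN=\N$. The general case follows by splitting $[n,m]$ into finitely many pieces.

Let $n_0=1$ and $n_{i+1}=n_i+\lceil1/a_{n_i}\rceil$. By \eqref{gauss} the ratio of consecutive gaps of this sequence tends to one. Hence $n_{i+1}\sim n_i$ and $n_ia_{n_i}\to\infty$. Put
$$u_i:=b_{n_i}+(L+1)a_{n_i},\qquad\psi_i:=\log Z_{n_i}+n_iu_i.$$
By \eqref{gauss} we have $u_{i+1}-u_i\sim-a_{n_i}$ and, for large $i$, also $b_n+La_n\le u_i$ when $n_i\le n\le n_{i+1}$. So for large $i$ the latter inequality holds for all
$n\ge n_i$. Again by \eqref{gauss},
$$\log Z_k+ku_i=\psi_i+O(1)\qquad\mbox{uniformly in } n_i\le k\le n_{i+1}.$$
In particular $\psi_{i+1}-\psi_i=n_{i+1}(u_{i+1}-u_i)+O(1)\to-\infty$, so that $\psi_i+2\log n_{i+1}$ is bounded from above. If $i$ is large and $n_i\le k\le n_{i+1}$,
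then for $n$ and $y$ as in \eqref{dom} we obtain $Z_ke^{ky}\le Z_ke^{ku_i}\le Ce^{\psi_i}\le Ck^{-2}$. The finitely many remaining $k$ are absorbed in the constant.
\end{proof}

We next apply this to the measures $\nu_n$ themselves. They satisfy \eqref{mass} with mass one, and \eqref{class} with $Q=0$ and $\ell_n/\ell_0$ in the role of $Z_n$. The equivalence in the following lemma is
essentially known~\cite{FY83, BKR99, BKR03}; we include the short proof.

\begin{lemma}\label{tilts}
Let $\nu$ be any finite measure on $[0,1]$ with $1$ in its support. Then $(\nu_n)$ has a normal wave shape if and only if {\rm(N)} holds. In this case $\nu_n^{[n]}$ converges to the
standard normal law for $a_n=\kappa''(n)^{1/2}$ and $b_n=-\kappa'(n)$, and {\rm(S)} holds.
\end{lemma}

\begin{proof}
For any scaling, and $s>-na_n$, we have
$$\Lambda_n(s):=\log\int e^{-sz}\,\nu_n^{[n]}(dz)=\kappa(n+s/a_n)-\kappa(n)+sb_n/a_n.$$
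Assume (N) and take $a_n,b_n$ as stated. They are the standard deviation and the mean of $y$ under $\nu_n$, and tend to zero. The function $v=(\kappa'')^{-1/2}$ satisfies $v'(t)\to0$.
Hence $v(n)=o(n)$ and $\Lambda_n''(s)=v(n)^2/v(n+sv(n))^2\to1$ locally uniformly in $s\in\R$. As $\Lambda_n(0)=\Lambda_n'(0)=0$, we get $\Lambda_n(s)\to s^2/2$, which proves asymptotic
normality. For $1\le k\le n/2$, Jensen's inequality gives $\ell_n/\ell_{n-k}\ge e^{-kb_{n-k}}$. By \eqref{dom}, applied with $n-k$ in place of~$n$,
$$\frac{\ell_k\,\ell_{n-k}}{\ell_n}\le\ell_k\,e^{kb_{n-k}}\le Ck^{-2},$$
and (S) follows.

Conversely, let $\nu_n^{[n]}$ converge to the standard normal law for some scaling. By \eqref{gauss} and monotonicity of $\kappa$ we have $\Lambda_n(s)\to s^2/2$ for all $s>0$. The Laplace
transforms $e^{\Lambda_n}$ are therefore analytic and locally uniformly bounded in the right half plane. By Vitali's theorem $\Lambda_n''\to1$ and $\Lambda_n'''\to0$ uniformly on $[\frac12,3]$. With $(n_i)$ as in
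the previous proof, every large $t\in[n_i,n_{i+1}]$ equals $n+s/a_n$ for $n=n_{i-1}$ and some $s\in[\frac12,3]$. Hence
$\kappa'''(t)/\kappa''(t)^{3/2}=\Lambda_n'''(s)/\Lambda_n''(s)^{3/2}\to0$.
\end{proof}

We return to Kingman's model and begin with the \emph{sufficiency} of our conditions. By Karamata's Tauberian theorem \cite[Section~1.7]{BGT}, condition (R) holds if and only if $\ell$ is
regularly varying at infinity with index $-\alpha$. In this case (D) holds, and $\ell(n+sn)/\ell(n)\to(1+s)^{-\alpha}$ shows that the law of $ny$ under $\nu_n$ converges to the gamma distribution. Since $\bulk$ has
no atom at $1$, Theorem~\ref{tv} yields~\eqref{gammawave}. In the same way (N) implies \eqref{normalwave}, by Lemma~\ref{tilts} and Theorem~\ref{tv}. As the wave shape is unique, (R) and (N) exclude each other.
\medskip

For the \emph{necessity}, suppose that $(p_n)$ has a wave shape. By Theorem~\ref{univ} it is gamma or normal. In the gamma case $(Z_n)$ is regularly varying with index $-\alpha<0$. Fix $0<\eps<1/3$ and let
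$J=\lfloor\eps n\rfloor$. Then $\sup_{k>J}Z_k=O(Z_n)$, and $Z_{n-r}\sim Z_n$ for fixed $r$. Dominated convergence in \eqref{ren} gives
$$e_n:=m_n+\beta\sum_{k=1}^JZ_k\,\mu_{n-k}\sim\gamma Z_n.$$
Let $\ell^*_n:=\int x^n\,d\nu^*=m_n+\beta\sum_{k\ge1}Z_k\mu_{n+k}$. As $\sum_{k>J}Z_k\mu_{n+k}=o(Z_n)$ and moments are nonincreasing,
$$\ell_n^*-o(Z_n)\le e_n\le\ell^*_{n-2J}.$$
The sequence $n-2J$ takes all large integer values, so all limit points of $\ell_n^*/Z_n$ lie in $[\gamma(1-2\eps)^\alpha,\gamma]$. Letting $\eps\downarrow0$ and using \eqref{nustar} we find
$\ell_n\sim\gamma Z_n$. The monotone function $\ell$ is thus regularly varying with index $-\alpha$, which is~(R).
\medskip

In the normal case we may assume that $G$ is standard. On $\{x>0\}$ we write \eqref{sol} as
$$Z_n\,p_n=x^n\,(p_0+F_n\,q),\qquad F_n(x):=\beta\sum_{k=1}^nZ_k\,x^{-k}.$$
By \eqref{support} and \eqref{dom} the sequence $(Z_k)$ is summable, and \eqref{gf} gives $F(1)=\frac\beta\gamma M(1)\in(0,\infty)$. By \eqref{dom} and dominated convergence, $F_n\to F(1)$ uniformly on
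$\{0\le y\le b_n+La_n\}$, for every $L$. The function $\frac\beta\gamma M$ has the same uniform limit on these sets. Hence
$$\frac{\ell_n}{Z_n}\,\nu_n^{[n]}\to\gamma G\qquad\mbox{vaguely,}$$
and in particular $\liminf\ell_n/Z_n\ge\gamma$. On the other hand $F_n(x)\ge F_n(1)\ge(1-o(1))\frac\beta\gamma M(x)$ uniformly in $x$, so that $p_n\ge(1-o(1))(\ell_n/Z_n)\,\nu_n$. Since
$\nu_n\to\delta_1$, \eqref{mass} implies $\limsup\ell_n/Z_n\le\gamma$. Therefore $\nu_n^{[n]}\to G$, and (N) follows from Lemma~\ref{tilts}.
\medskip

Finally, if $m_n=o(\mu_n)$, then $M(1)<\infty$ and $\|x^n\nu-\frac\beta\gamma M(1)\,x^nq\|=o(\mu_n)$. Thus $\ell_n/\mu_n$ has a positive finite limit and
\begin{equation}\label{replace}
\|\nu_n-x^nq/\mu_n\|\to0.
\end{equation}
By Karamata's theorem and Lemma~\ref{tilts} we may replace $\nu$ by $q$ in (R), (N) and~\eqref{normalwave}. This completes the proof of Theorem~\ref{main}.

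\section{Discussion}\label{sec:disc}

Within Kingman's model, the gamma shape conjectured in~\cite{DM13} occurs exactly on the class~(R). We now show that the other possibilities left open by our theorems do occur.
In the first three examples we take $\beta$ small enough for~\eqref{gam} and any $p_0$ with $m_n=o(\mu_n)$, so that \eqref{replace} applies. We write $h=1-x$.
\medskip

\emph{A normal wave.} Let $q$ have a density proportional to $\exp(-h^{-\tau})$, where $\tau>0$. The function $\Psi_n(h)=n\log(1-h)-h^{-\tau}$ is concave, and its maximiser satisfies
$h_n\sim(\tau/n)^{1/(\tau+1)}$. Put $a_n^2=h_n/((\tau+1)n)$. Then $a_n=o(h_n)$, and $a_n^2\Psi_n''(h_n+a_nz)\to-1$ locally uniformly in $z$. Hence $\Psi_n(h_n+a_nz)-\Psi_n(h_n)\to-z^2/2$, and concavity
provides an integrable majorant for the exponential of this difference. So $(h-h_n)/a_n$ is asymptotically standard normal under $\nu_n$. By Lemma~\ref{tilts} and Theorem~\ref{tv} the wave is normal,
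at distance $h_n$ from the maximal fitness and with width of order $n^{-(\tau+2)/(2\tau+2)}$.
\medskip

\emph{A tail of Gumbel type without a wave shape.} Park and Krug~\cite{PK08} found Gaussian travelling waves for unbounded fitness. For a related branching process, Park, Krug and M\"orters~\cite{PKM25}
conjecture similar behaviour in the condensation case for bounded fitness distributions of Gumbel type. In the deterministic model, membership of the Gumbel domain of attraction is not enough. Let $q$ have a density
proportional to $(2+\sin h^{-1/2})\,e^{-1/h}$. Then $q[1-h,1]$ is asymptotic to $h^2$ times the density, so $q[1-h+sh^2,1]/q[1-h,1]\to e^{-s}$ and $q$ is of Gumbel type. With $h_n,a_n$ as above for $\tau=1$,
$$(h_n+a_nz)^{-1/2}=h_n^{-1/2}-z/\sqrt8+o(1).$$
The density of $q$ is Lipschitz, so Theorem~\ref{tv} applies. Along a subsequence on which $h_n^{-1/2}\to\omega$ modulo $2\pi$, the rescaled wave converges to a density proportional to
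$(2+\sin(\omega-z/\sqrt8))\,e^{-z^2/2}$. This is neither normal nor gamma, so no wave shape exists.
\medskip

\emph{Along subsequences every shape occurs.} The possibility of oscillating waves was pointed out in~\cite{BDM18}. In fact a single $q$ can produce all laws as subsequential limits. Let $(G_j)$ be laws with smooth compactly
supported densities, having every law on $\R$ as a weak limit point. Let $g_j$ be the density of a decreasing affine image of $G_j$ that is supported in $[1-4^{-j},1-\frac124^{-j}]$. Put $\xi_j=1-\frac324^{-j}$ and
$f_j(x)=(\xi_j/x)^{n_j}g_j(x)$. As $\xi_j$ lies strictly between the supports of $g_{j-1}$ and $g_j$, we can choose $n_1<n_2<\cdots$ successively such that
$$\|f_j\|_{C^1}\le2^{-j}\prod_{i<j}\xi_i^{n_i}\qquad\mbox{and}\qquad\sum_{i<j}\int x^{n_j}f_i(x)\,dx\le2^{-j}\xi_j^{n_j}.$$
Let $q$ have the Lipschitz density $\sum_jf_j$ on $(0,1]$, and its remaining mass at $0$. Then $\|\xi_j^{-n_j}x^{n_j}q-g_j(x)\,dx\|\le2^{1-j}$. By Theorem~\ref{tv} we get $\|p_{n_j}-\bulk-\gamma g_j(x)\,dx\|\to0$.
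\medskip

\emph{The approximation \eqref{tveq} can fail.} Let $\beta=\frac12$ and $p_0=\delta_{1/4}$. Put $\eps_1=\frac1{10}$, $n_j=\eps_j^{-2}$ and $\eps_{j+1}=\eps_j^2\,2^{-n_j}$. Let $q$ give mass $\eps_j$ to each of
the points $v_j=1-2^{-j}$ and $v_j'=(1-\eps_j/2)\,v_j$, for $j\ge1$, and put the remaining mass at~$0$. Then \eqref{gam} holds and $m_n=o(\mu_n)$. The measure $(x/v_j)^{n_j}q$ has mass $\eps_j$ at $v_j$, at most
$e^{-1/(2\eps_j)}$ below $v_j$, and at most $4\eps_j^2$ above it. So $\nu_{n_j}\{v_j\}\to1$, and \eqref{tveq} would imply $p_{n_j}\{v_j\}\to\gamma$ and $p_{n_j}\{v_j'\}\to0$. However,
$$p_n\{v_j'\}\ge\tfrac12\,p_n\{v_j\}\qquad\mbox{for all $n$ and $j$.}$$
This is trivial for $n=0$. If it holds for $n$, write $p_{n+1}\{v_j\}=u+\eps_j/2$, where $0\le u\le1$ is the selection term. Then
$p_{n+1}\{v_j'\}\ge\frac12(1-\eps_j/2)\,u+\eps_j/2\ge\frac12(u+\eps_j/2)$.
\medskip

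\emph{The condition on $Q$ in Theorem~\ref{univ} is optimal.} Let $Q$ be Lebesgue measure, $c_n=1$, $r_n(dx)=x^{2n}\,dx$ and $p_0=0$. Then $p_n(dx)=\sum_{k=1}^nx^{n+k}\,dx$ satisfies \eqref{mass} with $\gamma=\log2$. On the scale
$1/n$ it has the wave shape with density $(e^{-z}-e^{-2z})/(z\log2)$ on $(0,\infty)$, which is neither gamma nor normal.
\medskip

We end with a comment on the scope of Theorem~\ref{univ}. The class \eqref{class} contains models with parent dependent mutation kernels, as long as these are dominated by $Q$. It also contains, for each
realisation of the environment, Yuan's model with random mutation probabilities~\cite{Y20} if $q[1-h,1]=o(h)$. When the mass $\gamma_n$ of the wave fluctuates but stays away from zero, the theorem can be applied to $p_n/\gamma_n$. For these models it
restricts the possible shapes, but does not assert that one exists. The permutation and network models discussed in~\cite{DM13} and the branching process of~\cite{PKM25} are not covered by our results.

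\end{document}
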